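\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{Sharp Error Terms for the Average Redundancy\\ of the Shannon Code for Markov Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Merhav and Szpankowski showed that the average redundancy $R_n$ of the Shannon code for an irreducible Markov source either tends to $1/2$ or oscillates. They conjectured that their formula for the oscillatory mode holds for all large block lengths, and they gave no rate in either mode. We prove the conjecture, with an exponentially small error. In the convergent mode, we determine the largest value of $|R_n-1/2|$ over initial distributions up to a constant factor, for every $n$ and every irreducible transition matrix, with no Diophantine assumption. For almost every transition matrix with $d$ free parameters and every initial distribution, the rate is $n^{-d/2}$ up to logarithmic factors, which are described by an exact series test. An example with $R_n=1/2$ for all $n$ shows that no lower bound can cover all individual sources. The proofs use spectral analysis of matrices, Riesz products and metric Diophantine approximation.
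\end{abstract}

\noindent
{\bf Index Terms:} Shannon code, average redundancy, Markov sources, rate of convergence, Diophantine approximation, analytic information theory.

\section{Introduction}

The Shannon code for a source $\mu$ assigns $\lceil-\log_2\mu(x^n)\rceil$ bits to a block $x^n$. Its average redundancy,
\begin{equation}
R_n=\bE\{\lceil-\log_2\mu(X^n)\rceil+\log_2\mu(X^n)\},
\end{equation}
lies in $[0,1)$, and its position in this interval depends on the arithmetic of the source. For memoryless sources, Szpankowski \cite{spa00} found that $R_n$ oscillates when the log--ratios of the letter probabilities are rational, and tends to $1/2$ otherwise (see also \cite{merhav12}).

Merhav and Szpankowski \cite{MS} established the same dichotomy for Markov sources; an account is also given in the monograph \cite{DS}. For a positive $r\times r$ transition matrix $\{p(k|j)\}$, the relevant parameters are
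\begin{equation}
\label{alphajk}
\alpha_{jk}=\log_2\frac{p(j|1)\,p(j|j)}{p(k|1)\,p(j|k)} .
\end{equation}
Their main theorem states that $R_n=1/2+o(1)$ if some $\alpha_{jk}$ is irrational. If all are rational, it gives upper and lower bounds on $R_n$ around an explicit oscillating sequence $\Omega_n$. These bounds are a constant apart whenever certain phases come close to integers, and it is conjectured in \cite{MS} that $R_n=\Omega_n+o(1)$ holds without exceptional values of $n$. Neither $o(1)$ term is quantified.

The purpose of this paper is to sharpen both halves of that theorem. Theorem~\ref{th1} (Sections 2 and 3) applies to every irreducible chain, periodic or not. In the oscillatory mode, it gives $R_n=\Omega_n+O(\kappa^n)$ with $\kappa<1$, which proves the conjecture. In the convergent mode, which takes most of the work, it gives an explicit sequence $W_n$ such that the supremum of $|R_n-1/2|$ over initial distributions lies between two constant multiples of $W_n$, for every $n$.

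Theorem~\ref{th2} (Sections 2 and 4) removes the supremum. For every matrix in the convergent mode, almost every initial distribution attains the order $W_n$ infinitely often. For almost every matrix, we obtain the mean square of the error and an exact growth criterion for all initial distributions, including the stationary one. For instance, for almost every positive matrix and every $\epsilon>0$,
\[
R_n-\tfrac12=o\bigl(n^{-r(r-1)/2}(\log n)^{1+\epsilon}\bigr),\qquad\mbox{but}\qquad
R_n-\tfrac12\ne O\bigl(n^{-r(r-1)/2}\log n\bigr).
\]
Section 5 treats reducible chains, memoryless sources and sources of higher order.

The closest earlier work on rates concerns the discrepancy of random walks on the circle with independent steps. Extending work of Su \cite{Su}, Hensley and Su \cite{HS} proved that a symmetric walk with $d$ generators has discrepancy at least of order $n^{-d/2}$, and exactly of this order if the generators are badly approximable. For one generator of Diophantine type $v$, Berkes and Borda \cite{BB1}, \cite{BB2} obtained the sharp bound $O(n^{-1/(2v)})$. On the real line, Dolgopyat and Fernando \cite{DF} found the order $n^{-d/2}$ for the error of Edgeworth expansions of typical laws with $d+1$ atoms, and Fernando and Liverani \cite{FL} obtained such expansions for Markov chains under a Diophantine condition. Our packing argument and our use of Dirichlet's theorem follow \cite{HS}. The new points, besides the dependent steps, are an exact order that holds for every $n$ with no Diophantine condition, and lower bounds for the single expectation $R_n$, which can be much smaller than the discrepancy. Metric Diophantine approximation was applied to variable--to--variable codes in \cite{BDS}.

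\section{Formulation and Results for Irreducible Transition Matrices}

Logarithms are to the base 2. We write $\varrho(u)=\lceil u\rceil-u$ and $e(u)=\exp(2\pi iu)$. For a vector $x$, $|x|$ is the maximum norm and $\|x\|$ is the distance in this norm to the nearest integer vector. For a matrix, $|\cdot|$ is the largest absolute row sum. The letters $c,C$ denote positive constants, and $\kappa$ a constant in $(0,1)$. They may change from line to line and may depend on the transition matrix, but not on $n$ or on the initial distribution. We write $x\asymp y$ if $cy\le x\le Cy$.

The source is a Markov chain $X_1,X_2,\ldots$ on $\{1,\ldots,r\}$ with initial distribution $\bp=(p_1,\ldots,p_r)$ and transition matrix $P$, whose $(j,k)$ entry is $p(k|j)$. Terms with $p_j=0$ are omitted from all sums. Let $\cT=\{(j,k):p(k|j)>0\}$, and put $\ell(j,k)=-\log p(k|j)$ on $\cT$. Then
\[
R_n=\bE\varrho(S_n),\qquad S_n=-\log\mu(X^n)=-\log p_{X_1}+\sum_{t=1}^{n-1}\ell(X_t,X_{t+1}).
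\]
Until Section 5, $P$ is irreducible, with period $s$. We put $\pi_{jk}(n)=\lim_{l\to\infty}[P^{n-1+ls}]_{jk}$, which is the stationary probability $\pi_k$ when $s=1$. The stochastic matrices with support $\cT$ have
\[
d=|\cT|-r
\]
free parameters. ``Almost every'' refers to Lebesgue measure, on these parameters or on the simplex of initial distributions.

We first extend (\ref{alphajk}) to matrices with zeros. Call $z\in\Z^{\cT}$ {\it balanced} if $\sum_kz(j,k)=\sum_kz(k,j)$ for all $j$. The transition counts of a closed path form such a vector. Let $\Lambda$ be the lattice of balanced vectors whose entries sum to zero. The balance equations have rank $r-1$ and do not imply the zero--sum equation, so $\Lambda$ has rank $d$. Fix a basis $z_1,\ldots,z_d$ of $\Lambda$ and define
\begin{equation}
\alpha=(z_1\cdot\ell,\ldots,z_d\cdot\ell)\in\R^d .
\end{equation}
Since $\Z^{\cT}/\Lambda$ is torsion--free, some homomorphism $\Z^{\cT}\to\Z^d$ maps $z_1,\ldots,z_d$ to the standard basis. Fix one, depending only on $\cT$, and let $g(j,k)\in\Z^d$ be the image of the unit vector of $(j,k)$. The vector $\ell-\alpha\cdot g$ is orthogonal to $\Lambda$, so it is a linear combination of the equations that define $\Lambda$. That is, there are real numbers $\beta,w_1,\ldots,w_r$ with
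\begin{equation}
\label{decomp}
\ell(j,k)=\alpha\cdot g(j,k)+\beta+w_j-w_k,\qquad (j,k)\in\cT .
\end{equation}

If $P$ is positive, then $\alpha_{jk}=z_{jk}\cdot\ell$, where $z_{jk}\in\Lambda$ is the count vector of the path $(1,k,j)$ minus that of $(1,j,j)$. The identity
\[
\ell(j,k)=\alpha_{kj}-\alpha_{k1}+\ell(1,1)-\ell(1,j)+\ell(1,k)
\]
holds for an arbitrary vector $\ell$. Summing it with weights $z\in\Lambda$ shows that the $d=r(r-1)$ vectors $z_{jk}$, $j\ne k$, generate $\Lambda$. In this case we may therefore take
\begin{equation}
\label{positive}
\alpha=(\alpha_{jk})_{j\ne k},\qquad \beta=-\log p(1|1),\qquad w_j=\log p(j|1).
\end{equation}

As in \cite{MS}, let $A_m$ be the matrix with entries $p(k|j)\,e(m\ell(j,k))$ on $\cT$ and zeros elsewhere, and let $\one$ be the all--ones vector. Define
\begin{equation}
Q_n=\min\{m\ge1:\ \|m\alpha\|\le n^{-1/2}\},\qquad
W_n=\frac1{Q_n}+\sum_{1\le m<Q_n}\frac{|A_m^{n-1}\one|}{m},
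\end{equation}
and
\begin{equation}
\Psi(x)=\max_{m\ge1}\frac{\exp(-x\|m\alpha\|^2)}{m},\qquad
\omega=\sup\{v:\ \|m\alpha\|<m^{-v}\mbox{ for infinitely many }m\ge1\}.
\end{equation}
Dirichlet's theorem gives $Q_n\le\lceil\sqrt n\rceil^d$ and, for $d\ge1$, $1/d\le\omega\le\infty$. Our main result is the following.

\begin{theorem}
\label{th1}
Let $P$ be irreducible.

\noindent
(a) Suppose that some component of $\alpha$ is irrational, and let $\Delta_n=\sup_{\bp}|R_n-\frac12|$. Then, for all $n\ge1$,
\begin{equation}
\label{order}
\Delta_n\asymp W_n\qquad\mbox{and}\qquad c\,\Psi(Cn)\le W_n\le C\,\Psi(cn).
\end{equation}
In particular, $\Delta_n\ge cn^{-d/2}$. For $\gamma>0$, we have $\Delta_n=O(n^{-\gamma})$ if and only if $\inf_{m\ge1}m\|m\alpha\|^{2\gamma}>0$, and so
\begin{equation}
\label{exponent}
\limsup_{n\to\infty}\frac{\log\Delta_n}{\log n}=-\frac1{2\omega}.
\end{equation}
(b) Suppose that $\alpha$ is rational, and let $M$ be the least positive integer with $M\alpha\in\Z^d$ ($M=1$ if $d=0$). Put $\zeta_{jk}(n)=M[(n-1)\beta+w_j-w_k-\log p_j]$ and
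\[
\Omega_n=\frac12\Bigl(1-\frac1M\Bigr)+\frac1M\sum_{j,k}p_j\,\pi_{jk}(n)\,\varrho[\zeta_{jk}(n)].
\]
Then $|R_n-\Omega_n|\le C\kappa^n$ for all $n\ge1$ and all $\bp$.
\end{theorem}

The next theorem concerns a fixed initial distribution. Write
\begin{equation}
\label{phidef}
\phi_n(m)=\bE e(mS_n)=\sum_jp_j\,e(-m\log p_j)\,[A_m^{n-1}\one]_j .
\end{equation}

\begin{theorem}
\label{th2}
(a) Let $P$ be irreducible, with some component of $\alpha$ irrational. For almost every $\bp$,
\[
0<\limsup_{n\to\infty}\frac{|R_n-\frac12|}{W_n}<\infty
\qquad\mbox{and}\qquad
\limsup_{n\to\infty}\frac{\log|R_n-\frac12|}{\log n}=-\frac1{2\omega}.
\]
(b) Fix an irreducible support $\cT$ with $d\ge1$, and a non--decreasing function $\psi:[1,\infty)\to[1,\infty)$. For almost every $P$ with support $\cT$, the following hold for every $\bp$. As $N\to\infty$, with $H=\lceil N^{1/4}\rceil$,
\begin{equation}
\label{meansq}
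\frac1H\sum_{h=0}^{H-1}\Bigl(R_{N+sh}-\frac12\Bigr)^2=\frac{1+o(1)}{2\pi^2}\sum_{m\ge1}\frac{|\phi_N(m)|^2}{m^2}.
\end{equation}
Moreover,
\begin{equation}
\label{test}
\limsup_{n\to\infty}\frac{n^{d/2}\,|R_n-\frac12|}{\psi(n)}=
\begin{cases}
0&\mbox{if }\sum_n1/(n\psi(n))<\infty,\\
\infty&\mbox{if }\sum_n1/(n\psi(n))=\infty.
\end{cases}
\end{equation}
\end{theorem}

\noindent
{\bf Discussion.} For a positive matrix, the choice (\ref{positive}) makes $\Omega_n$ exactly the sequence of \cite[Theorem 1]{MS}, so Theorem~\ref{th1}(b) proves the conjecture made there. For matrices with zeros, $M$ was defined in \cite{MS} by examining the spectral radii of $A_1,A_2,\ldots$ in turn. Here it is the common denominator of $d$ explicit numbers.

The function $\Psi$ links the two modes. If $m\alpha$ is close to an integer vector, the source resembles an oscillatory one with $M=m$, and hence with amplitude of order $1/m$, until $n$ is about $\|m\alpha\|^{-2}$. The error at time $n$ comes from the oscillations of this kind that have not yet died out. It has the least possible order, $\Delta_n\asymp n^{-d/2}$, exactly when $\alpha$ is badly approximable. When $\omega=\infty$, no polynomial rate holds. Both extremes occur, since every $\alpha\in\R^d$ arises from some $P$ (Subsection 4.2).

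One would like the lower bounds of Theorem~\ref{th2} to hold for all pairs $(\bp,P)$ in the convergent mode. This is false, even for positive matrices.

\medskip\noindent
{\bf Example 1.} Let $r=7$, let every row of $P$ be $(\frac7{16},\frac27,\frac17,\frac1{112},\frac1{16},\frac1{32},\frac1{32})$, and let
\[
\bp=\bigl(\tfrac3{16},\tfrac16,\tfrac1{48},\tfrac5{16},\tfrac15,\tfrac1{10},\tfrac1{80}\bigr).
\]
Here $\alpha_{21}=\log(32/49)$ is irrational, and the $n$ summands of $S_n$ are independent. Modulo 1, the first takes the values $\pm\log3$ with probability $3/16$ each and $\pm\log5$ with probability $5/16$ each. The others take the values $\pm\log7$ with probability $7/16$ each, and are $0$ otherwise. Thus $S_n$ is symmetric modulo 1, and by unique factorization it is never an integer. Since $\varrho(u)+\varrho(-u)=1$ for $u\notin\Z$, we get $R_n=1/2$ for every $n$. We do not classify the exceptional pairs.

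\section{Proof of Theorem \ref{th1}}

\subsection{Introductory Comments}

The gap between the bounds of \cite{MS} comes from smoothing the jumps of $\varrho$. In the oscillatory mode, no smoothing is needed. Given $X_1$ and $X_n$, the variable $S_n$ takes at most $M$ values modulo 1, so a finite Fourier expansion is exact.

In the convergent mode, we introduce a shift and study the 1--periodic function
\begin{equation}
F_n(x)=\bE\varrho(S_n+x)-\tfrac12,\qquad \widehat F_n(0)=0,\qquad \widehat F_n(m)=\frac{\phi_n(m)}{2\pi im}\quad(m\ne0).
\end{equation}
Let $F_{n,j}$ and $\phi_{n,j}$ denote $F_n$ and $\phi_n$ in the case $p_j=1$, and put
\[
D_n=\max_j\sup_x|F_{n,j}(x)|,\qquad a_n(m)=\max_j|\phi_{n,j}(m)|=|A_m^{n-1}\one| .
\]
We show first that $D_n\asymp W_n$, and then that $D_n\asymp\Delta_n$.

\subsection{Preliminaries of the Proof}

For $\theta\in\R^d$, let $B(\theta)$ have entries $p(k|j)\,e(\theta\cdot g(j,k))$ on $\cT$ and zeros elsewhere. It depends only on $\theta$ modulo $\Z^d$. By (\ref{decomp}),
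\begin{equation}
\label{AB}
[A_m^{n-1}]_{jk}=e\bigl(m[(n-1)\beta+w_j-w_k]\bigr)\,[B(m\alpha)^{n-1}]_{jk}.
\end{equation}
With $u_{jk}=w_j-w_k-\log p_j$, it follows that
\begin{equation}
\label{phiB}
\phi_n(m)=e\bigl(m(n-1)\beta\bigr)\sum_{j,k}p_j\,e(mu_{jk})\,[B(m\alpha)^{n-1}]_{jk}.
\end{equation}
The following estimates are of a standard type. They are proved in the Appendix.

\begin{lemma}
\label{lemB}
(i) $|B(\theta)^n|\le C\exp(-cn\|\theta\|^2)$ for all $\theta$ and all $n\ge0$.

\noindent
(ii) In a neighborhood of $\theta=0$, $B(\theta)$ has a simple, analytic eigenvalue $\lambda(\theta)$ with $\lambda(0)=1$ and $\exp(-C|\theta|^2)\le|\lambda(\theta)|\le1$. Uniformly in this neighborhood,
\[
B(\theta)^n=\lambda(\theta)^n\,[\Pi_n(\theta)+O(\kappa^n)],
\]
where $\Pi_n(\theta)$ is continuous in $\theta$ and depends on $n$ only modulo $s$. The matrix $\Pi_n(0)=\lim_lP^{n+ls}$ is stochastic.
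\end{lemma}

By (\ref{phidef}), (\ref{AB}) and part (i), there is a constant $c_0>0$, fixed from now on, such that
\begin{equation}
\label{decay}
|\phi_n(m)|\le a_n(m)\le C\exp(-2c_0n\|m\alpha\|^2).
\end{equation}
There is no matching lower bound for each $m$, because the terms of (\ref{phiB}) may cancel. Passing to a bounded multiple of $m$ prevents this.

\begin{lemma}
\label{lemlow}
There are constants $C_0\ge c_0$ and $n_0$ such that, for all $n\ge n_0$ and all $\bp$,
\[
\max_{m\ge1}\frac{|\phi_n(m)|}{m}\ge c\,\Psi(C_0n)\ge\frac{c\exp(-C_0)}{Q_n}.
\]
\end{lemma}

\noindent
{\it Proof.} Fix a small $\epsilon>0$. Given $m\ge1$, apply Dirichlet's theorem to the components of $m\alpha$ and the numbers $mu_{jk}$. It gives an integer $1\le l\le L=\lceil1/\epsilon\rceil^{d+r^2}$ with $\|lm\alpha\|\le\epsilon$ and $\|lmu_{jk}\|\le\epsilon$ for all $j,k$. Choose $\theta\equiv lm\alpha$ with $|\theta|\le\min\{\epsilon,L\|m\alpha\|\}$. By (\ref{phiB}) and Lemma~\ref{lemB}(ii),
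\[
|\phi_n(lm)|=|\lambda(\theta)|^{n-1}\Bigl|\sum_{j,k}p_j\,e(lmu_{jk})[\Pi_{n-1}(\theta)]_{jk}+O(\kappa^n)\Bigr|.
\]
As $\Pi_{n-1}(0)$ is stochastic, the last factor is at least $1/2$ if $\epsilon$ is small and $n$ is large, both in terms of $P$ alone. Hence $|\phi_n(lm)|/(lm)\ge(2Lm)^{-1}\exp(-CL^2n\|m\alpha\|^2)$. Maximizing over $m$ gives the first inequality. The term $m=Q_n$ in the definition of $\Psi$ gives the second. \hfill$\Box$

\medskip
We also need a packing bound. If the points $m\alpha$, $m\in I$, are at mutual distances at least $\eta>0$ modulo $\Z^d$, a comparison of volumes gives
\begin{equation}
\label{pack}
\#\{m\in I:\ \|m\alpha\|\le x\eta\}\le(2x+1)^d,\qquad x>0.
\end{equation}
This applies with $\eta=n^{-1/2}$ to any set $I$ of at most $Q_n$ consecutive integers. Summing over the shells $(x-1)\eta\le\|m\alpha\|<x\eta$, $x=1,2,\ldots$, we obtain for such $I$
\begin{equation}
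\label{block}
\sum_{m\in I}\exp(-c_0n\|m\alpha\|^2)\le C.
\end{equation}
Splitting into blocks of length $Q_n$ and using (\ref{decay}), we get, for all $L\ge1$,
\begin{equation}
\label{tails}
\sum_{0\le m\le LQ_n}a_n(m)\le CL,\qquad \sum_{m>LQ_n}\frac{a_n(m)^2}{m^2}\le\frac{C}{LQ_n^2}.
\end{equation}

Finally, we use Vaaler's approximation \cite[Theorem 18]{Vaaler}. There is an even continuous function $v:[-1,1]\to[0,1]$ with $v(0)=1$ such that, for every integer $K\ge0$ and every real $u$, with $v_m=v(m/(K+1))$,
\begin{equation}
\label{vaaler}
\Bigl|\varrho(u)-\frac12-\sum_{1\le|m|\le K}\frac{v_m\,e(mu)}{2\pi im}\Bigr|
\le\frac1{2K+2}\sum_{|m|\le K}\Bigl(1-\frac{|m|}{K+1}\Bigr)e(mu).
\end{equation}
This includes integer $u$, where both sides equal $1/2$.

\subsection{The Oscillatory Mode}

For real $u$, the number $I=M\varrho(u)-\varrho(Mu)=M\lceil u\rceil-\lceil Mu\rceil$ belongs to $\{0,\ldots,M-1\}$. Since $\sum_{a=0}^{M-1}a\,e(am/M)=M/(e(m/M)-1)$ for $0<m<M$, Fourier inversion modulo $M$ gives
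\[
I=\frac{M-1}2+\sum_{m=1}^{M-1}\frac{e(-mI/M)}{e(m/M)-1}.
\]
Also, $e(-mI/M)=e(mu+m\varrho(Mu)/M)$. Therefore, for every real $u$,
\begin{equation}
\label{finite}
\varrho(u)=\frac{M-1}{2M}+\frac{\varrho(Mu)}M+\frac1M\sum_{m=1}^{M-1}\frac{e(m\varrho(Mu)/M)}{e(m/M)-1}\,e(mu).
\end{equation}
On the event $\{X_1=j,X_n=k\}$, (\ref{decomp}) gives $MS_n\equiv\zeta_{jk}(n)$ modulo 1, as was observed in \cite{MS} for positive matrices. Put $u=S_n$ in (\ref{finite}) and take expectations over each of these events. With $\varrho_{jk}=\varrho[\zeta_{jk}(n)]$, we obtain the exact formula
\begin{equation}
\label{exact}
R_n=\frac{M-1}{2M}+\frac1M\sum_{j,k}p_j\Bigl\{[P^{n-1}]_{jk}\,\varrho_{jk}
+\sum_{m=1}^{M-1}\frac{e(m\varrho_{jk}/M-m\log p_j)}{e(m/M)-1}\,[A_m^{n-1}]_{jk}\Bigr\}.
\end{equation}
For $0<m<M$ we have $\|m\alpha\|\ge1/M$, so $|A_m^{n-1}|\le C\kappa^n$ by (\ref{AB}) and Lemma~\ref{lemB}(i). Since also $[P^{n-1}]_{jk}=\pi_{jk}(n)+O(\kappa^n)$, part (b) follows.

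\subsection{Bounds on $D_n$ in the Convergent Mode}

From now on, some component of $\alpha$ is irrational. Apply (\ref{vaaler}) with $K=Q_n-1$ and $u=S_n+x$, and take expectations. This gives
\begin{equation}
\label{up1}
D_n\le\frac1{2Q_n}+\sum_{1\le m<Q_n}\Bigl(\frac1{\pi m}+\frac1{Q_n}\Bigr)a_n(m)\le2W_n.
\end{equation}
By (\ref{decay}), $a_n(m)/m\le C\Psi(c_0n)\exp(-c_0n\|m\alpha\|^2)$. Also, $1/Q_n\le\exp(c_0)\Psi(c_0n)$. Hence (\ref{block}) yields
\begin{equation}
\label{up2}
W_n\le C\,\Psi(c_0n).
\end{equation}
In the other direction, $D_n\ge|\widehat F_{n,j}(m)|$ for all $j$ and $m$, so Lemma~\ref{lemlow} gives
\begin{equation}
\label{low1}
D_n\ge c\,\Psi(C_0n)\qquad\mbox{and}\qquad D_n\ge c/Q_n .
\end{equation}
After decreasing $c$, this holds for $n<n_0$ too, because $F_{n,j}$ has jumps and so $D_n>0$.

It remains to prove $W_n\le CD_n$. We show that a lacunary set of frequencies carries a fixed share of the sum in $W_n$, up to an error $O(D_n)$. We then test $F_{n,j}$ against a Riesz product, as in the classical proof of Sidon's theorem \cite{Zygmund}.

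Fix $n$ and $j$, and put $b_m=|\phi_{n,j}(m)|/m$. For each $l\ge0$ with $2^l<Q_n$, let $I_l=\{2^l,\ldots,2^{l+1}-1\}$, let $m_l$ maximize $b_m$ over $I_l$, and let $\eta_l=\min_{1\le m<2^{l+1}}\|m\alpha\|>0$. By (\ref{low1}),
\[
D_n\ge c\,2^{-l}\exp(-C_0n\eta_l^2).
\]
The points $m\alpha$, $m\in I_l$, are at mutual distances at least $\eta_l$. By (\ref{pack}), at most $C$ of them satisfy $c_0\|m\alpha\|^2\le C_0\eta_l^2$. For all the others, (\ref{decay}) gives
\[
b_m\le C\,2^{-l}\exp(-C_0n\eta_l^2)\exp(-c_0n\|m\alpha\|^2)\le CD_n\exp(-c_0n\|m\alpha\|^2).
\]
The blocks $I_l$ cover the integers in $[1,Q_n)$ and lie in $[1,2Q_n)$. Summing over them and using (\ref{block}), we find
\[
\sum_{1\le m<Q_n}b_m\le CD_n+C\sum_lb_{m_l}.
\]
Choose the residue class of $l$ modulo 3 that contributes most to the last sum. Let $\cS$ be the set of the corresponding $m_l$, and let $V=\sum_{m\in\cS}b_m$. By (\ref{tails}) and (\ref{low1}), $\sum_{Q_n\le m\le3Q_n}b_m\le C/Q_n\le CD_n$. Thus, for some constant $C_1\ge1$,
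\begin{equation}
\label{share}
\sum_{1\le m\le3Q_n}b_m\le C_1(D_n+V).
\end{equation}

Let $\epsilon=1/(2C_1)$ and $\xi_m=\arg\widehat F_{n,j}(m)$ (arbitrary if the coefficient vanishes), and define
\[
T(x)=\prod_{m\in\cS}\bigl(1+2\epsilon\cos(2\pi mx+\xi_m)\bigr)\ge0 .
\]
Consecutive elements of $\cS$ have ratio greater than 4. Hence the sums $\sum_{m\in\cS}\delta_mm$ with $\delta_m\in\{-1,0,1\}$ are distinct, and their absolute values are less than $3Q_n$. It follows that $\int_0^1T=1$ and $\widehat T(\pm m)=\epsilon\exp(\pm i\xi_m)$ for $m\in\cS$. All other coefficients of $T$ have modulus at most $\epsilon^2$, and they vanish for $|m|\ge3Q_n$. Therefore
\[
D_n\ge\int_0^1F_{n,j}(x)T(x)\,dx
\ge\frac\epsilon\pi V-\frac{\epsilon^2}\pi\sum_{1\le m\le3Q_n}b_m
\ge\frac\epsilon{2\pi}(V-D_n).
\]
So $V\le CD_n$, and (\ref{share}) gives $\sum_{1\le m<Q_n}b_m\le CD_n$. Summing over $j$ and using $1/Q_n\le CD_n$, we obtain $W_n\le CD_n$. Together with (\ref{up1}), this proves $D_n\asymp W_n$.

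\subsection{From Shifts to Initial Distributions}

We now show that
\begin{equation}
\label{six}
\Delta_n\le D_n\le6\Delta_n .
\end{equation}
Put $G_j(y)=yF_{n,j}(-\log y)$ for $y>0$, and $G_j(0)=0$. Conditioning on $X_1$ gives
\begin{equation}
\label{mix}
R_n-\frac12=\sum_jp_jF_{n,j}(-\log p_j)=\sum_jG_j(p_j),
\end{equation}
which proves the first inequality. For the second, note that $G_j(2y)=2G_j(y)$ by periodicity, and that $r\ge2$ because $d\ge1$. Fix $j$, a state $k\ne j$, and $0<x\le2$. Apply (\ref{mix}) to the two initial distributions given by
\[
(p_j,p_k)=\Bigl(\frac x2,\frac{2-x}2\Bigr)\qquad\mbox{and}\qquad(p_j,p_k)=\Bigl(\frac{2+x}4,\frac{2-x}4\Bigr).
\]
We get $|G_j(x)+G_k(2-x)|\le2\Delta_n$ and $|G_j(2+x)+G_k(2-x)|\le4\Delta_n$. Hence $|G_j(2+x)|\le xD_n+6\Delta_n$. Dividing by $2+x$ gives
\[
|F_{n,j}(-\log(2+x))|\le\tfrac12D_n+3\Delta_n.
\]
As $x$ runs over $(0,2]$, the argument runs over a full period. Thus $D_n\le\frac12D_n+3\Delta_n$, which proves (\ref{six}).

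The relations (\ref{order}) now follow from $D_n\asymp W_n$, (\ref{up2}), (\ref{low1}) and (\ref{six}). The remaining assertions of part (a) follow from $W_n\ge1/Q_n\ge cn^{-d/2}$, the monotonicity of $\Psi$, and the identity
\begin{equation}
\label{sup}
\sup_{x>0}x^\gamma\Psi(x)=\gamma^\gamma\exp(-\gamma)\,\sup_{m\ge1}\frac1{m\|m\alpha\|^{2\gamma}},
\end{equation}
obtained by interchanging the two suprema. Its right--hand side is finite for $0<\gamma<1/(2\omega)$ and infinite for $\gamma>1/(2\omega)$. Theorem~\ref{th1} is proved.

\section{Proof of Theorem \ref{th2}}

\subsection{Almost Every Initial Distribution}

The upper bounds in part (a) follow from Theorem~\ref{th1}. For the lower bounds, fix $\gamma>1/(2\omega)$. By (\ref{sup}), the continuous function $x^\gamma\Psi(x)$ is unbounded. Choose $x_l\to\infty$ such that its maximum over $(0,x_l]$ is attained at $x_l$. In this subsection, $n$ runs through the numbers $\lfloor x_l/C_0\rfloor$. For these $n$, we have $\Psi(c_0n)\le C\Psi(x_l)\le C\Psi(C_0n)$. So (\ref{up1})--(\ref{low1}) give
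\[
W_n\asymp\Psi(C_0n),\qquad n^\gamma W_n\to\infty .
\]
Let $\cA$ be the set of $\bp$ for which $(R_n-\frac12)/W_n\to0$ along this sequence. It suffices to show that $\cA$ is a null set, and then to let $\gamma$ decrease to $1/(2\omega)$ through countably many values.

The functions $f_{n,j}=F_{n,j}/W_n$ are bounded by 2. By Lemma~\ref{lemlow}, there are integers $m_n\ge1$ with $|\widehat f_{n,1}(m_n)|\ge c$ for large $n$. Since $W_n\ge cn^{-d/2}$, (\ref{decay}) forces $\|m_n\alpha\|\to0$, and hence $m_n\to\infty$. For fixed $k\ne0$, we have $\|(m_n+k)\alpha\|\to\|k\alpha\|>0$, so (\ref{decay}) also gives $\widehat f_{n,1}(m_n+k)\to0$.

We claim that, for every integrable function $\chi$ on the simplex,
\begin{equation}
\label{weak}
\int\chi(\bp)\,f_{n,j}(-\log p_j)\,e(m_n\log p_1)\,d\bp=
\begin{cases}
\widehat f_{n,1}(m_n)\int\chi\,d\bp+o(1),&j=1,\\
o(1),&j\ne1.
\end{cases}
\end{equation}
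As the $f_{n,j}$ are uniformly bounded, we may assume that $\chi$ is smooth, with compact support in the interior of the simplex.

For $j=1$, substitute $x=-\log p_1$, integrate out the other variables, and sum over integer translates of $x$. The integral becomes
\[
\int_0^1\chi_1(x)f_{n,1}(x)e(-m_nx)\,dx=\sum_k\widehat\chi_1(-k)\,\widehat f_{n,1}(m_n+k),
\]
where $\chi_1$ is smooth and periodic, with $\widehat\chi_1(0)=\int\chi\,d\bp$. The claim follows by dominated convergence.

For $j\ne1$ and $r\ge3$, choose coordinates on the simplex that include both $p_1$ and $p_j$. Integrate over $p_1$ first, and apply the Riemann--Lebesgue lemma.

For $j=r=2$, substitute $y=-\log p_2$ and truncate the Fourier series of $f_{n,2}$ at $|k|\le LQ_n$. By (\ref{tails}) and the definition of $W_n$, the retained coefficients have absolute sum at most $CL$, and the remainder has $L^2[0,1]$ norm at most $CL^{-1/2}$. The $k$th coefficient is multiplied by an integral
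\[
\int\chi_2(y)\,e\bigl(ky+m_n\log(1-2^{-y})\bigr)\,dy,
\]
where $\chi_2$ is smooth and supported in a compact subinterval of $(0,\infty)$. There the second derivative of the phase does not depend on $k$, and its modulus is at least a constant times $m_n$. By van der Corput's second derivative test \cite{Zygmund}, the integral is $O(m_n^{-1/2})$, uniformly in $k$. The left--hand side of (\ref{weak}) is thus $O(Lm_n^{-1/2}+L^{-1/2})$. Letting $n\to\infty$ and then $L\to\infty$ proves the claim.

Now apply (\ref{weak}) with $\chi$ equal to $p_j$ on $\cA$ and zero elsewhere, and sum over $j$. By (\ref{mix}),
\[
\int_{\cA}\frac{R_n-\frac12}{W_n}\,e(m_n\log p_1)\,d\bp=\widehat f_{n,1}(m_n)\int_{\cA}p_1\,d\bp+o(1).
\]
The left--hand side tends to zero by dominated convergence, while $|\widehat f_{n,1}(m_n)|\ge c$. Hence $\cA$ is a null set, and part (a) is proved.

\subsection{A Diophantine Property of Almost Every Matrix}

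For $x\in\R^d$, let $Y(x)$ have entries $2^{-x\cdot g(j,k)}$ on $\cT$ and zeros elsewhere. Equation (\ref{decomp}) reads
\begin{equation}
\label{inverse}
p(k|j)=2^{-\beta-w_j}\,[Y(\alpha)]_{jk}\,2^{w_k}.
\end{equation}
Since $P$ is stochastic, $2^\beta$ is the Perron root of $Y(\alpha)$, and $(2^{w_k})$ is a Perron vector. Conversely, for any $\alpha\in\R^d$, the Perron root and vector of $Y(\alpha)$ define through (\ref{inverse}) a stochastic matrix with support $\cT$ and parameter vector $\alpha$. The Perron root is simple, so $P\mapsto\alpha$ is an analytic bijection onto $\R^d$ with an analytic inverse. In particular, null sets correspond to null sets, and $\beta=\beta(\alpha)$ is analytic.

The function $\beta$ is not affine. Indeed, $B(\theta)$ is similar to $2^{-\beta(\alpha)}Y(\alpha-2\pi i\theta/\ln2)$. Continuing $\beta$ holomorphically, we get, for small $\theta$,
\[
\lambda(\theta)=2^{\beta(\alpha-2\pi i\theta/\ln2)-\beta(\alpha)}.
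\]
If $\beta$ were affine, this would have modulus 1, contrary to Lemma~\ref{lemB}(i).

We use the following theorem of Kleinbock and Margulis \cite[Theorem A]{KM}. Let $f_1,\ldots,f_k$ be real analytic on $\R^d$, with $1,f_1,\ldots,f_k$ linearly independent over $\R$. Then, for almost every $x$ and every $\epsilon>0$, only finitely many integers $q\ge1$ satisfy $\prod_l\|qf_l(x)\|\le q^{-1-\epsilon}$.

Apply this to the $d$ coordinate functions and $\beta$. At a non--exceptional point the product never vanishes, since otherwise it would vanish at all multiples of some $q$. Hence, for almost every $P$ and every $\epsilon>0$, there is $c_\epsilon>0$ such that
\begin{equation}
\label{KM}
\|q\beta\|\cdot\|q\alpha\|^d\ge c_\epsilon\,q^{-1-\epsilon}\qquad\mbox{for all }q\ge1 .
\end{equation}
This condition does not involve $\bp$.

\subsection{The Mean Square}

We show that (\ref{KM}) implies (\ref{meansq}) for every $\bp$. Write $Q=Q_N$ and
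\[
\sigma_N^2=\sum_{m\ne0}|\widehat F_N(m)|^2=\frac1{2\pi^2}\sum_{m\ge1}\frac{|\phi_N(m)|^2}{m^2}.
\]
By Lemma~\ref{lemlow}, for large $N$,
\begin{equation}
\label{sigma}
\sigma_N\ge c\,\Psi(C_0N),\qquad\sigma_N\ge c/Q,\qquad\sigma_N\ge cN^{-d/2}.
\end{equation}
Let $K=\lceil Q\log N\rceil$ and
\[
\cM=\{m\in\Z:\ |m|\le K,\ \|m\alpha\|\le N^{-1/2}\log N\}.
\]
By (\ref{pack}), $\cM$ has at most $C(\log N)^{d+1}$ elements. If $m,m'\in\cM$ are distinct and $q=s|m-m'|$, then $q\le N^{d/2+o(1)}$ and $\|q\alpha\|\le N^{-1/2+o(1)}$. So (\ref{KM}) gives, uniformly,
\begin{equation}
\label{sep}
\|q\beta\|\ge N^{-o(1)}\qquad\mbox{and}\qquad q\ge N^{d/2-o(1)}.
\end{equation}
By the first bound, $|H^{-1}\sum_{h<H}e(qh\beta)|\le N^{-1/4+o(1)}$. Expanding the square and using the bound on the size of $\cM$, we obtain, uniformly over complex coefficients $y_m$,
\begin{equation}
\label{orth}
\frac1H\sum_{h=0}^{H-1}\Bigl|\sum_{m\in\cM}y_m\,e(msh\beta)\Bigr|^2=(1+o(1))\sum_{m\in\cM}|y_m|^2 .
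\end{equation}

For small $\theta$ we have $|\lambda(\theta)^{sh}-1|\le Ch|\theta|$. Hence (\ref{phiB}) and Lemma~\ref{lemB}(ii) give
\begin{equation}
\label{rotate}
\phi_{N+sh}(m)=e(msh\beta)\,\phi_N(m)+O(N^{-1/4}\log N),\qquad m\in\cM,\ 0\le h<H,
\end{equation}
with no error when $m=0$. Put $u=S_{N+sh}$ in (\ref{vaaler}) and take expectations. By (\ref{decay}), the frequencies outside $\cM$ contribute less than any power of $N$. On both sides of (\ref{vaaler}), a non--zero $m\in\cM$ has a coefficient of modulus at most $1/|m|$, and $1/|m|\le N^{-d/2+o(1)}$ by (\ref{sep}) with $m'=0$. So the errors from (\ref{rotate}) add up to $o(N^{-d/2})$. Thus, uniformly in $0\le h<H$,
\begin{multline}
\label{approx}
\Bigl|R_{N+sh}-\frac12-\sum_{m\in\cM\setminus\{0\}}v_m\widehat F_N(m)\,e(msh\beta)\Bigr|\\
\le\frac1{2K+2}\Bigl|\sum_{m\in\cM}\Bigl(1-\frac{|m|}{K+1}\Bigr)\phi_N(m)\,e(msh\beta)\Bigr|+o(N^{-d/2}).
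\end{multline}
By (\ref{orth}), (\ref{tails}) and (\ref{sigma}), the root mean square over $h$ of the right--hand side is at most
\[
CK^{-1}(K/Q)^{1/2}+o(N^{-d/2})=o(\sigma_N).
\]
By (\ref{orth}), the sum over $m$ on the left has mean square $(1+o(1))\sum_{m\in\cM\setminus\{0\}}v_m^2|\widehat F_N(m)|^2$. This equals $(1+o(1))\sigma_N^2$. Indeed, the frequencies $|m|>Q\sqrt{\log N}$ contribute $o(Q^{-2})$ to either sum, by (\ref{tails}). Among the remaining frequencies, those outside $\cM$ are negligible, and $v_m\to1$ uniformly. The triangle inequality for the root mean square now gives (\ref{meansq}).

\subsection{The Series Test}

Khintchine's theorem \cite[Chapter VII]{Cassels} states that, for a positive non--increasing sequence $\delta(m)$ and almost every $\alpha\in\R^d$, the inequality $\|m\alpha\|^d<\delta(m)$ has finitely many solutions if $\sum\delta(m)<\infty$, and infinitely many otherwise. By the integral test, the convergence of $\sum_m1/(m\psi(m^a))$ does not depend on $a>0$.

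Suppose that the series in (\ref{test}) converges. Then $m\|m\alpha\|^d\psi(m^{1/d})\to\infty$ for almost every $\alpha$. Given $\epsilon>0$, there is therefore $m_0$ such that, for $m_0<m\le n^d$,
\[
\frac{\exp(-c_0n\|m\alpha\|^2)}m\le\frac{Cn^{-d/2}}{m\|m\alpha\|^d}\le\epsilon\,n^{-d/2}\psi(n).
\]
The left--hand side is exponentially small for $m\le m_0$, and at most $n^{-d}$ for $m>n^d$. Hence $\Psi(c_0n)=o(n^{-d/2}\psi(n))$, and the same bound holds for $\Delta_n$ by (\ref{order}) and (\ref{up2}).

Suppose that the series diverges. For almost every $\alpha$, (\ref{KM}) holds and there is a sequence $m\to\infty$ along which $m\|m\alpha\|^d\psi(m^5)\to0$. Put $N=\lceil\|m\alpha\|^{-2}\rceil$. Then $N\to\infty$, and $2N\le m^5$ for large $m$, by (\ref{KM}). By (\ref{sigma}), $\sigma_N\ge c/m$. So, for every $\bp$, (\ref{meansq}) provides $n\in[N,2N]$ with $|R_n-\frac12|\ge c/m$. For these $n$,
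\[
\frac{n^{d/2}|R_n-\frac12|}{\psi(n)}\ge\frac{c}{m\|m\alpha\|^d\psi(m^5)}\to\infty .
\]
This proves (\ref{test}), and with it Theorem~\ref{th2}.

\section{Extensions}

\subsection{Reducible Markov Sources}

An example in \cite{MS} shows that the two--mode description fails for reducible chains. Our estimates are uniform in an additive shift of $S_n$, and so they yield a formula for every finite chain.

Each closed communicating class $\cC$ has its own parameters $\alpha,\beta,w_j,\pi_{jk}(n)$ and its own function $\Psi_{\cC}$. Call $\cC$ {\it irrational} if its vector $\alpha$ has an irrational component. For $j\in\cC$, $u\in\R$ and $n\in\Z$, put $\Omega_n(j,u)=1/2$ if $\cC$ is irrational. Otherwise, with $M$ the denominator of that class, put
\[
\Omega_n(j,u)=\frac12\Bigl(1-\frac1M\Bigr)+\frac1M\sum_{k\in\cC}\pi_{jk}(n)\,\varrho\bigl(M[u+(n-1)\beta+w_j-w_k]\bigr).
\]

\begin{theorem}
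Let $P$ be any stochastic matrix, and let $\tau$ be the first time at which the chain is in a closed class. Uniformly in $\bp$,
\[
R_n=\bE\,\Omega_{n-\tau+1}(X_\tau,S_\tau)+O\Bigl(\kappa^n+\sum_{\cC\ \mathrm{irrational}}\Psi_{\cC}(cn)\Bigr),
\]
and the error term tends to zero.
\end{theorem}

\noindent
{\it Proof.} The event $\tau>n/2$ has exponentially small probability. On its complement, condition on $X_1,\ldots,X_\tau$, with $X_\tau=j\in\cC$ and $S_\tau=u$. By the strong Markov property, the conditional mean of $\varrho(S_n)$ is $\frac12+F_{n-\tau+1,j}(u)$, computed for the chain on $\cC$. If $\cC$ is irrational, apply (\ref{up1}) and (\ref{up2}). Otherwise, apply the derivation of (\ref{exact}) to the chain started at $j$, with $u$ in place of $-\log p_j$. Finally, for an irrational class, $\Psi_{\cC}(x)\to0$ as $x\to\infty$, because the $m$th term in its definition tends to zero and is at most $1/m$. \hfill$\Box$

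\medskip
If every closed class is a single absorbing state, this gives $R_n=\bE\varrho(S_\tau)+O(\kappa^n)$, which includes \cite[Example 2]{MS}.

\subsection{Memoryless Sources and Sources of Higher Order}

A source of order $k\ge1$ on $r\ge2$ letters, with positive conditional probabilities, is an irreducible first--order chain on $r^k$ states with $r^{k+1}$ transitions. Theorems~\ref{th1} and~\ref{th2} apply to it with $d=r^k(r-1)$, after replacing $n$ by $n-k+1$.

Memoryless sources form a null set among Markov sources, so Theorem~\ref{th2}(b) does not cover them as stated. Its proof does, with $d=r-1$. Take $\alpha=(\log(p_1/p_k))_{k=2}^r$ and $w_j=0$. Let $g(j,1)=0$, and for $k\ge2$ let $g(j,k)$ be the unit vector with index $k$. Then (\ref{decomp}) holds with $\beta=\log(1+\sum_{k\ge2}2^{-\alpha_k})$, which is analytic and not affine. The map $\bp\mapsto\alpha$ is a diffeomorphism from the open simplex onto $\R^{r-1}$. Lemma~\ref{lemB} holds because
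\[
B(\theta)^n=\lambda(\theta)^{n-1}B(\theta)\quad(n\ge1),\qquad\lambda(\theta)=p_1+\sum_{k\ge2}p_k\,e(\theta_k).
\]
The proof uses no other property of the parametrization. Hence (\ref{meansq}) and (\ref{test}) hold with $d=r-1$ for almost every memoryless source on $r\ge2$ letters. This gives the typical rate in the convergent mode of \cite{spa00}.

\section*{Appendix}

Here we prove Lemma~\ref{lemB}.

(i) We may assume $d\ge1$. Let $y$ be the count vector of a closed path that uses every transition so often that $y$ and all the vectors $y+z_l$, $1\le l\le d$, have positive entries. These vectors are balanced and have the same sum $L$. By Euler's theorem for directed multigraphs, each of them is the count vector of a closed path of length $L$ from any prescribed state $j$.

The paths with count vectors $y$ and $y+z_l$ contribute $a\,e(\xi)$ and $b\,e(\xi+\theta_l)$ to $[B(\theta)^L]_{jj}$, where $a,b>0$ are their probabilities and $\xi$ is real. We have
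\[
|a+b\,e(\theta_l)|=\sqrt{(a+b)^2-4ab\sin^2(\pi\theta_l)}\le a+b-c\|\theta_l\|^2 .
\]
Bound the contribution of every other path from $j$ by its probability, and choose $l$ with $\|\theta_l\|=\|\theta\|$. This gives $|B(\theta)^L|\le1-c\|\theta\|^2$. Since the norm is submultiplicative and $|B(\theta)|\le1$, part (i) follows.

(ii) By the Perron--Frobenius theorem, the eigenvalues of $P$ of modulus 1 are $e(a/s)$, $0\le a<s$, and they are simple. The others lie inside a circle of some radius $\kappa_0<1$. Conjugation by the diagonal matrix that equals $e(a/s)$ on the $a$th cyclic class shows that $B(\theta)$ is similar to $e(1/s)B(\theta)$.

By analytic perturbation theory \cite[Chapter II]{Kato}, for small $\theta$, the eigenvalues of $B(\theta)$ outside that circle are therefore $e(a/s)\lambda(\theta)$, $0\le a<s$. They are simple, and both $\lambda(\theta)$ and their spectral projections $\Pi^{(a)}(\theta)$ are analytic. Put $\Pi_n(\theta)=\sum_ae(an/s)\Pi^{(a)}(\theta)$. Integrating the resolvent over the circle gives, uniformly for small $\theta$,
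\[
B(\theta)^n=\lambda(\theta)^n\Pi_n(\theta)+O(\kappa_0^n).
\]
Shrinking the neighborhood so that $|\lambda(\theta)|\ge\sqrt{\kappa_0}$ gives the stated expansion. At $\theta=0$, it gives $\Pi_n(0)=\lim_lP^{n+ls}$. Finally, $|\lambda(\theta)|\le|B(\theta)|\le1$. So the smooth function $\ln|\lambda(\theta)|$ attains its maximum, zero, at $\theta=0$, and Taylor's formula gives $\ln|\lambda(\theta)|\ge-C|\theta|^2$. \hfill$\Box$

\end{document}
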